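# Market Equilibrium with Three Buyers

Claude

*Autonomous unpublished manuscript*

## Abstract

Market equilibria under piecewise-linear concave (PLC) utilities are hard to compute in general. Devanur and Kannan (FOCS'08) gave polynomial-time algorithms for a fixed number of goods, and for a fixed number of agents with *separable* utilities. They left open whether separability can be dropped. Later work gave an exact algorithm for Leontief utilities and an approximation scheme for general PLC utilities. We settle the exact problem: it is PPAD-hard already in Fisher markets with three buyers. Hardness persists even if the algorithm may choose the budgets itself, subject to any prescribed bound on their ratio. With two buyers, the problem is in polynomial time. We also show that, under the exponential time hypothesis for PPAD, the exponent of the known $(n/\epsilon)^{O(n)}$ approximation scheme for $n$ buyers is essentially optimal.

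Our approach adapts an idea that Anagnostides et al. (2026) developed for constant-expectation correlated equilibria. When an equilibrium problem is convex apart from one number per player, a dominating term that does not affect the player's choices can make that number report a statistic of our choosing. In a market, the number is a buyer's expenditure. We make two buyers' expenditures report the outputs of a circuit, which the third buyer evaluates through its marginal utilities.

## 1 Introduction

Competitive equilibrium is the standard model of how prices allocate scarce goods. In a Fisher market with linear utilities, it is the solution of a convex program (Eisenberg and Gale, 1959). Linear utilities cannot express diminishing returns or complementarities, and the usual finitely represented class that can is that of *piecewise-linear concave (PLC)* utilities. Computing an equilibrium is then PPAD-hard, even when utilities are additively separable across goods (Chen and Teng, 2009; Vazirani and Yannakakis, 2011).

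These reductions use many goods and many agents. Devanur and Kannan (2008) studied what happens when one of the two numbers is fixed. For a fixed number of goods, they computed exact equilibria in polynomial time under general PLC utilities. For a fixed number of agents, their algorithm requires separability, and they left the general case open. Garg, Mehta, Vazirani, and Yazdanbod (2017) solved the special case of Leontief utilities. Garg, Tao, and Végh (2022) answered the approximate version of the question, with a running time polynomial in $1/\epsilon$. This paper addresses the exact version.

> *Can market equilibria under PLC utilities be computed in polynomial time when the number of agents is fixed?*

The regime is a common one in applied general equilibrium, where a few representative consumers trade many goods. The classical method of Negishi (1960) exploits it by searching over one welfare weight per agent. The question is whether so small a search space makes the problem tractable.

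### 1.1 Our results

The answer is negative unless $\mathsf{PPAD}\subseteq\mathsf{FP}$. Throughout, a utility is given as the minimum of an explicit list of affine functions.

**Main Theorem 1.** *Computing an $\epsilon$-equilibrium of a Fisher market with three buyers and PLC utilities is PPAD-hard when $\epsilon$ is given in binary. This holds with equal budgets, and with only one nonseparable buyer.*

*Moreover, for any prescribed $R\ge1$, hardness persists if the algorithm may choose any positive budgets within a factor $R$ of each other. The reduction takes time polynomial in the size of the source instance and $\log R$.*

To our knowledge, this is the first hardness result for explicit PLC markets with a fixed number of agents. It covers exact equilibria and exchange markets. The second part separates two natural relaxations. Allowing slightly suboptimal bundles leads to an approximation scheme, whereas allowing even exponentially unequal incomes does not help.

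The theorem is tight in the number of buyers.

**Main Theorem 2.** *With two buyers whose PLC utilities are nonsatiated, an exact rational equilibrium can be computed in polynomial time. For arbitrary PLC utilities, an $\epsilon$-equilibrium can be computed in time $\mathrm{poly}(L,\log(1/\epsilon))$, where $L$ is the input length.*

### 1.2 Technical overview

**Failure of cell enumeration.** An equilibrium maximizes a weighted sum of utilities, and its prices solve the dual linear program. It remains to find weights at which every buyer spends her budget. Under separability, each good is allocated by comparing weighted slopes, so the weight space splits into polynomially many cells that can be searched one at a time. A single nonseparable utility couples the goods and can create exponentially many cells. This alone does not give hardness. The budget equations see only three numbers, and those numbers must be made to carry a hard problem.

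**Dominating terms.** Anagnostides et al. (2026) face the same situation with *constant-expectation correlated equilibria*. These form a linear program once each player's value is fixed, yet are PPAD-hard with two players. Their reduction adds to each payoff a large term that depends only on the opponent. The term preserves incentives and dominates the value, so a constraint on the value becomes a constraint on a chosen statistic. Two statistics suffice to encode a rank-2 game. We use this mechanism, although none of their theorems.

The market counterpart is a *capped good*. Consider a buyer with utility
$$x_a+M\min\{x_s,\tfrac12\}.$$
If $0<p_s<Mp_a$ and she can afford it, she buys exactly half a unit of $s$. Its price then adds $p_s/2$ to her bill and has no effect on her marginal choices. If good $a$ is cheap, this term dominates, and her budget equation essentially prescribes $p_s$. Since she sits at the cap, that price can be set by another buyer's marginal utility. We call her a *reader* and $s$ her *signal good*.

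**Evaluating a circuit with prices.** The remaining buyer has a utility whose gradients encode assignments to the gates of a circuit. The inputs are the readers' welfare weights, and the outputs are the prices of the signal goods. We arrange for the dual of the welfare program to penalize every incorrect assignment. If an output is $0$, its reader cannot spend her budget. If it is $1$, the signal good costs more than all the money in the market. Thus every output lies strictly between $0$ and $1$, which identifies an approximate fixed point. Two readers give a two-dimensional fixed-point problem, which is PPAD-hard.

**Trading buyers for precision.** With $d$ readers, the construction encodes a fixed point in dimension $d$. Spreading the bits of an End-of-Line vertex across the readers reduces the precision required of each, and gives our last result.

**Main Theorem 3.** *Assume the exponential time hypothesis for PPAD. There are no constants $C\ge1$ and $\delta>0$ for which an $\epsilon$-equilibrium of every $n$-buyer PLC Fisher market can be computed in time*
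$$2^{n^C}(L/\epsilon)^{Cn^{1-\delta}}.$$

For comparison, the scheme of Garg, Tao, and Végh (2022) takes time $(n/\epsilon)^{O(n)}\mathrm{poly}(L)$.

## 2 Further related work

**Hardness in markets.** Codenotti et al. (2006) encoded bimatrix games in Leontief exchange markets, and Chen et al. (2009) proved hardness for separable PLC exchange markets. Deligkas et al. (2024) obtained constant inapproximability for Fisher markets, and Deligkas et al. (2026) related approximately optimal bundles to PCPs for PPAD. In these works the number of agents grows with the instance.

Papadimitriou (1994) proved hardness when the aggregate excess demand is given by an algorithm. Debreu (1974) showed that essentially any excess demand arises from as many consumers as there are goods. His construction does not provide concave utilities of polynomial description length, so it does not yield our result.

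**Few agents.** Alaei, Jalaly Khalilabadi, and Tardos (2017) gave a polynomial-time algorithm for matching markets with a fixed number of agents. Chakrabarty, Devanur, and Vazirani (2010) proved rationality and gave algorithms for two-agent Eisenberg–Gale markets. Our two-buyer algorithm is a bisection over Negishi weights in the same spirit, and does not need homogeneous utilities.

**Low-rank games.** Bimatrix games of constant rank have an approximation scheme (Kannan and Theobald, 2010), and rank-1 games can be solved by bisection (Adsul et al., 2011). Mehta (2018) proved hardness at rank 3. Anagnostides et al. (2026) use a rank-2 hardness result of Chen and Yannakakis. Evaluating a circuit by a parametric linear program with geometrically weighted gates is Mehta's technique, and Lemma 5.3 is a robust version of it.

## 3 Preliminaries

We write $v_+=\max\{v,0\}$ and $[v]=\min\{v_+,1\}$, applied coordinatewise to vectors. For a vector or matrix, $\|\cdot\|_1$ is the sum of the absolute values of its entries.

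### 3.1 Markets

A *Fisher market* has $n$ buyers and $m$ divisible goods, each in unit supply. Buyer $i$ has a budget $B_i>0$, and the budgets sum to $1$. They are *$R$-balanced* if $\max_iB_i\le R\min_iB_i$.

The utility $u_i:\mathbb R^m_{\ge0}\to\mathbb R$ is the minimum of a list of rational affine functions with nonnegative slopes. We assume $u_i(0)=0<u_i(\mathbf 1)$, and call $u_i$ *nonsatiated* if it is unbounded. An *allocation* consists of bundles $x_i\ge0$ with $\sum_ix_i\le\mathbf 1$. At prices $p\ge0$, let
$$V_i=\sup\{u_i(y):y\ge0,\ p\cdot y\le B_i\}.$$

**Definition 3.1.** An allocation $x$ and prices $p$ form an *$\epsilon$-equilibrium* if, for every $i$,
$$p\cdot\Big(\mathbf 1-\sum_{i'}x_{i'}\Big)\le\epsilon,\qquad p\cdot x_i\le B_i+\epsilon,\qquad u_i(x_i)\ge V_i-\epsilon\,u_i(\mathbf 1).$$

This follows Garg, Tao, and Végh (2022), and $\epsilon=0$ gives an exact equilibrium. Hardness for this notion carries over to the other usual ones. Rounding the prices of an exact equilibrium up, and its bundles down, gives a rational $\epsilon$-equilibrium of length $\mathrm{poly}(L,\log(1/\epsilon))$. If bundles are exactly optimal and goods clear to within $\epsilon$, dividing the bundles by $1+\epsilon$ gives an $O(\epsilon)$-equilibrium.

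In an *exchange market*, agent $i$ owns a bundle $e_i$, where $\sum_ie_i=\mathbf 1$. Prices sum to $1$, and $B_i=p\cdot e_i$. Taking $e_i=B_i\mathbf 1$ recovers fixed budgets.

Given welfare weights $z_i\ge0$, define for prices $q\ge0$
$$\sigma_i(q)=\sup_{y\ge0}\{z_iu_i(y)-q\cdot y\},\qquad D(q)=q\cdot\mathbf 1+\sum_i\sigma_i(q).$$
Every allocation satisfies
$$\sum_iz_iu_i(x_i)\le D(q).\tag{1}$$
By linear programming duality, the maximum of the left side equals the minimum of the right side.

### 3.2 Networks and fixed points

A *linear circuit* has rational affine gates, $\min$ gates, and $\max$ gates. A *$\gamma$-fixed point* of $F$ is a point $v$ with $\|F(v)-v\|_\infty\le\gamma$.

**Theorem 3.2** (Deligkas, Fearnley, and Savani, 2020, strengthening Mehta, 2018). *Given a linear circuit computing $F:[0,1]^2\to[0,1]^2$, finding a $\frac1{10}$-fixed point is PPAD-hard.*

A *network* maps an input $g^0\ge0$ through layers $g^h=(W_hg^{h-1}+b_h)_+$, for $h=1,\dots,H$. Let $N$ be the total number of coordinates, including inputs. We call the non-input coordinates *gates*. The *weight* of the network is
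$$\Gamma=N\prod_{h=1}^H\big(1+2\|W_h\|_1+\|b_h\|_1\big).$$
Let $g^*(z)\in\mathbb R^N_{\ge0}$ list the values of all layers on input $z$. Induction over the layers gives
$$\|g^*(z)\|_1\le\Gamma(1+\|z\|_1).\tag{2}$$

A linear circuit with nonnegative inputs and outputs converts into a network of polynomial size. We store each value $v$ as the pair $(v_+,(-v)_+)$, use $\max\{v,v'\}=v+(v'-v)_+$, and copy values forward. Each circuit layer becomes $O(1)$ network layers, whose norms are at most a polynomial in the size times one plus that layer's largest coefficient.

An End-of-Line instance consists of Boolean circuits $\mathsf S,\mathsf P$ on bit strings, with $\mathsf P(0)=0\ne\mathsf S(0)$. A solution is a string $v$ with $\mathsf P(\mathsf S(v))\ne v$, or a string $v\ne0$ with $\mathsf S(\mathsf P(v))\ne v$. The *exponential time hypothesis for PPAD* states that instances of size $\ell$ require time $2^{\tilde\Omega(\ell)}$ (Babichenko, Papadimitriou, and Rubinstein, 2016).

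## 4 Computing equilibria with two agents

We begin with the tractable case. Give the two agents weights $t$ and $1-t$. Call $(t,x,p)$ *supported* if $x$ maximizes weighted welfare and $p$ minimizes $D$. Agent 1 underspends at $t=0$ and overspends at $t=1$, so we can bisect on $t$. After polynomially many steps, at most one breakpoint of the optimal welfare remains, and linear interpolation gives an exact equilibrium.

**Proposition 4.1.** *A two-agent exchange market with nonsatiated PLC utilities and strictly positive endowments has a rational equilibrium, which can be found in polynomial time.*

This gives the first part of Main Theorem 2. For the second, replace each utility by
$$u_i'(y)=u_i(y)+\frac{\epsilon\,u_i(\mathbf 1)}{m}\,\mathbf 1\cdot y.\tag{3}$$
In an exact equilibrium of the new market, every affordable $y$ satisfies $u_i(y)\le u_i'(x_i)\le u_i(x_i)+\epsilon u_i(\mathbf 1)$. It is therefore an $\epsilon$-equilibrium of the original market.

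## 5 Hardness with three buyers

### 5.1 Signal maps

We first put fixed-point problems in the form that the market will solve.

**Definition 5.1.** A *signal map* is a network $G:\mathbb R^d_{\ge0}\to[0,1]^d$ such that $G_r(z)=0$ whenever $z_r\le1$, and $G_r(z)=1$ whenever $z_r\ge4$. A *crossing* is a point $z$ with $0<G_r(z)<1$ for all $r$.

**Lemma 5.2.** *Let a linear circuit compute $F:[0,1]^d\to[0,1]^d$, and let $0<\gamma\le1$. Write $\hat z=[z-2\cdot\mathbf 1]$. Then*
$$G_r(z)=\left[\frac12+\frac{z_r-2-F_r(\hat z)}{2\gamma}\right]$$
*defines a signal map, and $\hat z$ is a $\gamma$-fixed point of $F$ for every crossing $z$.*

Fix a signal map of weight $\Gamma$. For an arbitrary assignment $g=(g^0,\dots,g^H)\ge0$ and a gate $j$ in layer $h$, define
$$A_j(g)=(W_hg^{h-1}+b_h)_j-g^h_j.$$
A correct evaluation satisfies $A_j\le0$ for all $j$. Adding a suitable linear objective singles it out.

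**Lemma 5.3.** *One can compute in polynomial time a vector $c\in[0,\Gamma]^N$ such that, for all $z\ge0$ and $g\ge0$,*
$$\|g-g^*(z)\|_1\le c\cdot(g-g^*(z))+2\Gamma\Big(\|g^0-z\|_1+\sum_jA_j(g)_+\Big).$$

### 5.2 The market

Given $R\ge1$, set
$$K=\lceil100\,\Gamma R\rceil,\qquad\nu=K^{-8},\qquad\kappa=K^{-18},\qquad\epsilon=K^{-28}.$$
The buyers are buyer $0$ and the readers $r=1,\dots,d$. Since $n=d+1\le N\le\Gamma$, both $N$ and $nR$ are at most $K/100$.

There is a base good $o$, an input good $a_r$ and a signal good $s_r$ for each reader, and one good for each gate $j$. Let $J_1$ consist of $a_1$ and all gate goods, and let $J_r=\{a_r\}$ for $r>1$. Reader $r$ has the separable utility
$$u_r(y)=\sum_{j\in J_r}y_j+K^3\min\{y_{s_r},1-\nu\}.$$

To define buyer $0$, associate with each assignment $g$ the slope vector $\pi(g)$ below. The last column gives the prices that we intend when the readers have weights $z$.

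| Good | Slope $\pi(g)$ | Intended price $q^*$ |
|---|---|---|
| base $o$ | $K^2$ | $K^2$ |
| input $a_r$ | $g^0_r$ | $z_r$ |
| gate $j$ | $g^0_1+\nu A_j(g)$ | $z_1$ |
| signal $s_r$ | $K^3g^H_r$ | $K^3G_r(z)$ |

Let
$$Q=\{g\ge0:\ g^0_1\ge K^{-2},\ \|g\|_1\le K^4\},\qquad\iota(g)=\kappa\,c\cdot g-\nu\sum_r\big(g^0_r+K^3g^H_r\big).$$
The utility of buyer $0$ is
$$u_0(y)=C_0+\min_{g\in Q}\{\pi(g)\cdot y+\iota(g)\},\qquad C_0=-\min_{g\in Q}\iota(g).$$

**Lemma 5.4.** *The function $u_0$ is a nonsatiated PLC utility with at most $N+1$ explicit pieces. Moreover, $(1+\epsilon)u_0(\mathbf 1)\le2K^2$ and $(1+\epsilon)u_r(\mathbf 1)\le2K^3$ for every reader $r$.*

Now fix a rational $\epsilon$-equilibrium $(x,p)$ for some rational $R$-balanced budgets. Its prices nearly solve the dual of a welfare program.

**Lemma 5.5.** *One can compute in polynomial time a scale $T>0$ and positive weights $z_0=1$ and $z=(z_1,\dots,z_d)$ such that, after multiplying prices and budgets by $T$:*

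1. *$p\cdot\mathbf 1\le K^3/25$, and $B_i\ge50K$ for every $i$;*
2. *$g^*(z)\in Q$;*
3. *$D(p)\le D(q)+K^{-22}$ for every $q\ge0$.*

We use these rescaled units from now on. The dual objective contains the penalty of Lemma 5.3, and this forces the prices to evaluate the network.

**Lemma 5.6.** *For every reader $r$, we have $|p_{s_r}-K^3G_r(z)|\le1$ and $p_{a_r}\le z_r+1$.*

### 5.3 Main result

**Theorem 5.7.** *Given a signal map of dimension $d$ and weight $\Gamma$, and a rational $R\ge1$, one can construct in polynomial time a market with $d+1$ buyers and an accuracy $\epsilon=(\Gamma R)^{-O(1)}$ with the following property. From any $\epsilon$-equilibrium for any $R$-balanced budgets, a crossing can be computed in polynomial time.*

*Proof.* We show that the vector $z$ of Lemma 5.5 is a crossing.

Suppose $G_r(z)=1$. Lemma 5.6 gives $p_{s_r}\ge K^3-1$, which contradicts $p\cdot\mathbf 1\le K^3/25$.

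Suppose $G_r(z)=0$. Then $z_r<4$, so $p_{s_r}\le1$ and $p_{a_r}\le5$. One unit of $s_r$ together with $N+1$ units of $a_r$ costs at most $5N+6\le B_r$. Since $|J_r|\le N$, this shows that $V_r\ge u_r(\mathbf 1)+1$. But Definition 3.1 gives $V_r\le(1+\epsilon)u_r(\mathbf 1)<u_r(\mathbf 1)+1$, a contradiction. ∎

Main Theorem 1 follows from Theorem 3.2, Lemma 5.2, and Theorem 5.7 with $d=2$, because $\log\Gamma$ is polynomial in the size of the circuit. We record three variants.

**Corollary 5.8.** *Computing an exact equilibrium with three agents is PPAD-hard in each of the following cases:*

1. *Fisher markets with strictly increasing PLC utilities;*
2. *exchange markets in which every agent owns a third of every good;*
3. *Fisher markets with five goods, if one utility may be given as the value of a linear program.*

The last case shows that the algorithm of Devanur and Kannan (2008) for few goods depends on having the pieces listed explicitly.

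## 6 Dependence on the number of buyers

The accuracy in Theorem 5.7 depends on the weight of the network, which can be exponential in its depth. We therefore start from shallow circuits.

**Theorem 6.1** (Rubinstein, 2016, Theorem 1.5 and Section 5). *An End-of-Line instance of size $\ell$ reduces in polynomial time to one on strings of length $\tilde O(\ell)$ whose circuits have polynomial size, fan-in two, and depth $O(\log\ell)$.*

We split each string into $k$ words and store each word in one coordinate. The next lemma adapts the path embeddings of Hirsch, Papadimitriou, and Vavasis (1989) and Rubinstein (2016) to this encoding, while controlling the weight.

**Lemma 6.2.** *Given an End-of-Line instance of size $\ell$ and an integer $1\le k\le\sqrt\ell$, one can construct in polynomial time a signal map of dimension $2k+2$ and weight $2^{\tilde O(\ell/k)}$. Every crossing yields a solution in polynomial time.*

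*Proof of Main Theorem 3.* Take $k=\lfloor\ell^{1/(2C)}\rfloor$, and apply Lemma 6.2 and Theorem 5.7 with $R=1$. The market has $n=2k+3$ buyers, length $L=\mathrm{poly}(\ell)$, and $\log(1/\epsilon)=\tilde O(\ell/k)$. The logarithm of the supposed running time is
$$O(\sqrt\ell)+\tilde O(\ell/k^\delta)\le\ell^{1-\Omega(1)},$$
which contradicts the hypothesis. ∎

## 7 Conclusion

We showed that the exact equilibrium problem for PLC markets becomes hard at three buyers, and that the exponent of the known approximation scheme cannot be substantially reduced. The source of hardness is that a budget equation can be made to test the output of an arbitrary circuit.

Two questions remain. Our results do not cover a fixed number of buyers when bundles must be exactly optimal but goods need only clear to inverse-polynomial accuracy. Also, Main Theorem 3 concerns the growth of the exponent with $n$, and does not determine its best value for any particular $n\ge3$.

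## Appendix A: Omitted proofs

### A.1 Proofs from Section 4

*Proof of Proposition 4.1.* Equality holds in (1) exactly when unsold goods have price zero and each $x_i$ maximizes $z_iu_i(y)-p\cdot y$. These conditions therefore characterize supported triples. For fixed $x$ they are linear in $(t,p)$, and for fixed $(t,p)$ they define a convex set of allocations. They also imply $p\ne0$, because some nonsatiated agent has positive weight.

For a supported triple, let
$$f=p\cdot(x_1-e_1)=-p\cdot(x_2-e_2).$$
At $t=0$ we have $p\cdot x_1=0$, so $f<0$. Symmetrically, $f>0$ at $t=1$. If $f=0$, both weights are thus positive, and each $x_i$ is optimal among bundles costing at most $p\cdot x_i=p\cdot e_i$. Normalizing $p$ then gives an equilibrium.

The optimal welfare is a convex piecewise-linear function of $t$. At a breakpoint, two vertices of a fixed rational polyhedron tie. Breakpoints therefore have denominators at most $2^b$, for a computable $b=\mathrm{poly}(L)$.

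Run $2b+1$ steps of bisection, maintaining supported triples $(t^-,x^-,p^-)$ with $f<0$ and $(t^+,x^+,p^+)$ with $f\ge0$. The final interval contains at most one rational with denominator at most $2^b$. Find it by continued fractions and call it $t^0$. If there is none, set $t^0=t^-$.

Let $p^0$ be optimal prices at $t^0$. Let $x^L$ and $x^R$ be optimal allocations at the midpoints of $[t^-,t^0]$ and $[t^0,t^+]$. The optimal welfare is affine on each interval, so these allocations are optimal throughout their intervals. Consider the polygonal path through
$$(t^-,x^-,p^-),\ (t^-,x^L,p^-),\ (t^0,x^L,p^0),\ (t^0,x^R,p^0),\ (t^+,x^R,p^+),\ (t^+,x^+,p^+).$$
Each segment fixes either $x$ or $(t,p)$. Hence all its points are supported, and $f$ is affine along it. One segment contains a zero of $f$, which we find by solving a rational linear equation. ∎

### A.2 Proofs from Section 5

*Proof of Lemma 5.2.* The numerator $z_r-2-F_r(\hat z)$ is at most $-1$ when $z_r\le1$, and at least $1$ when $z_r\ge4$. At a crossing, its absolute value is less than $\gamma$. Clipping $z_r-2$ to $[0,1]$ does not increase its distance from $F_r(\hat z)$. ∎

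*Proof of Lemma 5.3.* Write $g^*=g^*(z)$ and $\Lambda_h=\|W_h\|_1$. Let $E_h=\|g^h-g^{*h}\|_1$, and let $v_h$ be the sum of $A_j(g)_+$ over layer $h$. Define
$$\xi^h=g^h-(W_hg^{h-1}+b_h)_+.$$
Since $g^h\ge0$, the negative part of $\xi^h_j$ is $A_j(g)_+$. Thus $\|\xi^h\|_1=\mathbf 1\cdot\xi^h+2v_h$.

The vectors $\xi^h$ and $g^h-g^{*h}$ differ by at most $\Lambda_hE_{h-1}$ in $\ell_1$ norm. Using this twice,
$$E_h\le\|\xi^h\|_1+\Lambda_hE_{h-1}\le\mathbf 1\cdot(g^h-g^{*h})+2v_h+2\Lambda_hE_{h-1}.$$
Set $c_H=1$ and $c_{h-1}=1+2\Lambda_hc_h$, so that every $c_h\le\Gamma$. Multiplying the inequality by $c_h$ and summing over $h\ge1$ gives
$$\sum_{h=0}^HE_h\le\sum_{h=1}^Hc_h\,\mathbf 1\cdot(g^h-g^{*h})+c_0E_0+2\sum_{h=1}^Hc_hv_h.$$
Take $c$ to be $c_h$ on layer $h\ge1$ and zero on the inputs. ∎

*Proof of Lemma 5.4.* The set $Q$ is a simplex with $N+1$ explicit vertices, and $\pi$ and $\iota$ are affine. It therefore suffices to minimize over the vertices.

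On $Q$ we have $|A_j(g)|\le\Gamma K^4\le K^5$. The slope of each gate good is thus at least $K^{-2}-K^{-3}>0$, and the other slopes are clearly nonnegative. The base good makes $u_0$ unbounded.

On $Q$ we also have $|\iota(g)|\le(\kappa\Gamma+\nu K^3)K^4\le1$. Consider $g=g^*(K^{-2},0,\dots,0)$, which lies in $Q$ by (2). Its outputs vanish and $A_j(g)\le0$, so $\pi(g)\cdot\mathbf 1\le K^2+NK^{-2}$. Hence $u_0(\mathbf 1)\le K^2+3$. Finally, $u_r(\mathbf 1)\le N+K^3$. ∎

*Proof of Lemma 5.5.* We have $V_i\le(1+\epsilon)u_i(\mathbf 1)<\infty$. Solving the dual of buyer $i$'s linear program gives $\alpha_i\ge0$ with
$$V_i=\alpha_iB_i+\sup_{y\ge0}\{u_i(y)-\alpha_i\,p\cdot y\}.$$
Nonsatiation forces $\alpha_i>0$. Set $T=\alpha_0$ and $z_i=\alpha_0/\alpha_i$. After rescaling, the budgets sum to $T$, and
$$z_iV_i=B_i+\sigma_i(p),\qquad p\cdot\mathbf 1\le T+(n+1)\epsilon T\le2T.\tag{4}$$

Since $\sigma_i(p)\ge0$, Lemma 5.4 and (4) give $B_0\le2K^2$ and $B_r\le2K^3z_r$. Since $\sigma_i(p)$ is finite, we have $p_o\ge K^2$ and $p_{a_r}\ge z_r$.

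Balancedness gives $T\le nRB_0\le K^3/50$, so $p\cdot\mathbf 1\le K^3/25$. Also $T\ge p_o/2\ge K^2/2$, so $B_i\ge T/(nR)\ge50K$. This proves item 1.

It follows that $z_1\ge25K^{-2}$ and $\|z\|_1\le K^3/25$. Item 2 now follows from (2).

For item 3, (4) and Definition 3.1 give
$$D(p)=p\cdot\mathbf 1-T+\sum_iz_iV_i\le\sum_iz_iu_i(x_i)+\epsilon\Big((n+1)T+\sum_iz_iu_i(\mathbf 1)\Big).$$
The expression in parentheses is at most $K^4+2K^2+2K^6/25\le K^6$. Applying (1) completes the proof. ∎

*Proof of Lemma 5.6.* We first compute the terms of $D$. For a reader,
$$\sigma_r(q)=(1-\nu)(K^3z_r-q_{s_r})_+$$
if $q_j\ge z_r$ for all $j\in J_r$, and $\sigma_r(q)=\infty$ otherwise. For buyer $0$, linear programming duality gives
$$\sigma_0(q)=C_0+\min\{\iota(g):g\in Q,\ \pi(g)\le q\}.$$

Write $g^*=g^*(z)$, and let $q^*$ be the intended prices. We have $g^*\in Q$ and $\pi(g^*)\le q^*$. Definition 5.1 also implies $G_r(z)\le z_r$. When we substitute $q^*$ and $g^*$, the terms containing $G_r(z)$ cancel, leaving
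$$D(q^*)\le D^*:=C_0+K^2+\sum_r\big(|J_r|-\nu+(1-\nu)K^3\big)z_r+\kappa\,c\cdot g^*.$$

Now let $g$ attain the minimum in $\sigma_0(p)$, and define
$$X=\sum_r\sum_{j\in J_r}(p_j-z_r),\qquad Y=\sum_r(p_{a_r}-g^0_r)+\sum_r(p_{s_r}-K^3g^H_r).$$
Every summand is nonnegative, because $\sigma_r(p)<\infty$ and $\pi(g)\le p$. Using $v_+\ge v$ in $\sigma_r(p)$, and $p_o\ge K^2$, we obtain
$$\begin{aligned}
K^{-22}\ \ge\ D(p)-D^*&\ge X+\nu\sum_r(z_r-g^0_r)+\nu\sum_r(p_{s_r}-K^3g^H_r)+\kappa\,c\cdot(g-g^*)\\
&\ge(1-\nu)X+\nu Y+\kappa\,c\cdot(g-g^*)\\
&\ge\nu(X+Y)+\kappa\,c\cdot(g-g^*).
\end{aligned}\tag{5}$$

The quantity $X+Y$ controls all violations. First, $\|g^0-z\|_1\le X+Y$. Second, for every gate $j$,
$$\nu A_j(g)\le p_j-g^0_1\le(p_j-z_1)+(p_{a_1}-g^0_1)\le X+Y.$$
There are at most $N-1$ gates, so Lemma 5.3 gives
$$c\cdot(g-g^*)\ge\|g-g^*\|_1-\frac{2\Gamma N}{\nu}(X+Y).$$
Our parameters satisfy $2\Gamma N\kappa/\nu\le\nu/2$. Substituting into (5),
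$$\frac\nu2(X+Y)+\kappa\|g-g^*\|_1\le K^{-22}.$$
Hence $X+Y\le2K^{-14}$ and $\|g-g^*\|_1\le K^{-4}$. We conclude that $p_{a_r}-z_r\le X\le1$ and $|p_{s_r}-K^3G_r(z)|\le Y+K^{-1}\le1$. ∎

*Proof of Corollary 5.8.* For item 1, apply the perturbation (3) to our market. For item 2, equal endowments give equal budgets.

For item 3, delete the gate goods and add the constraints $A_j(g)\le0$ to $Q$. This leaves $2d+1=5$ goods, and $u_0$ is the value of a linear program of polynomial size. Every correct evaluation satisfies the new constraints, and the terms $A_j(g)_+$ now vanish on $Q$. The bounds of Lemmas 5.4–5.6 and the proof of Theorem 5.7 therefore hold as before. ∎

### A.3 Proofs from Section 6

*Proof of Lemma 6.2.* Apply Theorem 6.1. Pad the strings to length $kw$, where $w=\tilde O(\ell/k)$, and make strings with nonzero padding self-loops. Let $M=2^w$, and identify strings with points of $\{0,\dots,M-1\}^k$.

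We construct a self-map of a box. Its variables are two *registers* $x,y\in[0,M-1]^k$ and a *clock* $\tau\in[-4,4]^2\subset\mathbb C$. Let $\bar x$ and $\bar y$ be nearest integer points to the registers. We will show that, at every $0.01$-fixed point, $\bar x$ or $\bar y$ solves End-of-Line.

**Decoding.** For a register coordinate $v$, set
$$t_0=(v+\tfrac12)/M,\qquad t_{h+1}=1-|2t_h-1|.$$
For each integer $j\in\{0,\dots,M-1\}$, the map $v\mapsto t_w$ sends $[j-\frac12,j+\frac12]$ affinely onto $[0,1]$. Hence $|t_w-\frac12|=\operatorname{dist}(v,\mathbb Z)$.

If this distance is at most $\frac14$, then $|t_h-\frac12|\ge1/(4M)$ for all $h<w$. The numbers $[\frac12+2M(t_h-\frac12)]$ are then the reflected Gray code of the nearest integer, and their prefix parities are its binary digits.

We simulate Boolean gates by $\min$, $\max$, and $v\mapsto1-v$, so all computed bits lie in $[0,1]$. In this way we compute the bits of four *anchors*
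$$\mathbf a_0=(\bar x,\bar x),\quad\mathbf a_1=(\bar x,\mathsf S(\bar x)),\quad\mathbf a_2=(\mathsf P(\bar y),\bar y),\quad\mathbf a_3=(\bar y,\bar y),$$
and the indicator $\zeta$ of $\bar y=0$. The first two anchors are correct when $\|x-\bar x\|_\infty\le\frac14$. The last two, and $\zeta$, are correct when $\|y-\bar y\|_\infty\le\frac14$.

**Updating the registers.** Let $\rho=|\tau_1|+|\tau_2|$, and define
$$\omega_0=\Big[\tfrac{1+\tau_1-|\tau_2|}2\Big],\quad\omega_1=\Big[\tfrac{1+\tau_2-|\tau_1|}2\Big],\quad\omega_2=\Big[\tfrac{1-\tau_1-|\tau_2|}2\Big],\quad\omega_3=\Big[\tfrac{1-\tau_2-|\tau_1|}2\Big].$$
Number the closed quadrants $0,1,2,3$ counterclockwise from the positive one, with indices taken modulo $4$. If $\rho\ge1$ and $\tau$ is in quadrant $q$, then $\omega_q=1-t$ and $\omega_{q+1}=t$ for some $t\in[0,1]$, and the other weights vanish. The parameter $t$ runs from $0$ to $1$ across the quadrant.

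For a coordinate of $(x,y)$, let $\beta_{q,h}$ be the computed bits of that coordinate of $\mathbf a_q$. Its new value is
$$\min\Big\{\sum_{q=0}^3\sum_{h=0}^{w-1}2^h\min\{\omega_q,\beta_{q,h}\},\ (M-1)[3-\rho]\Big\}.$$
For $1\le\rho\le2$, the new registers equal $(1-t)\mathbf a_q+t\,\mathbf a_{q+1}$ whenever these two anchors are correct. For $\rho\ge3$, they are zero.

**Updating the clock.** Let $\chi=[2-10\Delta]$, where
$$\Delta=\max_j\max\big\{\operatorname{dist}(x_j,\mathbb Z)-M\min\{\omega_2,\omega_3\},\ \operatorname{dist}(y_j,\mathbb Z)-M\min\{\omega_0,\omega_1\}\big\}.$$
Set $\phi=\exp(2\pi\mathrm i[\rho-1])$. Define $\phi_0=1$ for $\rho\le1$, and for $\rho\ge1$ let
$$\phi_0=\begin{cases}\phi&\text{in quadrants 0 and 3},\\(1-[2t])\phi+[2t]&\text{in quadrant 1},\\\exp(2\pi\mathrm i\,t[\rho-1])&\text{in quadrant 2}.\end{cases}$$
These formulas agree on their common boundaries.

On the region $\rho\ge3$, the function $\phi_0$ has modulus one and winds once around the origin. Thus $\tau/(|\tau|\phi_0)$ has a continuous argument there, which extends to the plane. This gives a continuous function $\eta(\tau)$ of modulus one with $\eta\phi_0=\tau/|\tau|$ for $\rho\ge3$. Define
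$$\Psi=\eta\cdot\big(1-\chi+\chi((1-\zeta)\phi+\zeta\phi_0)\big).$$
As a function of $(\tau,\chi,\zeta)$, this is continuous on a compact box and independent of the instance. By the lattice form of the Stone–Weierstrass theorem, a fixed linear circuit $\hat\Psi$ approximates it to within $0.1$. The new clock is the projection of $\tau-\hat\Psi$ onto $[-4,4]^2$.

**Correctness.** Consider a $0.01$-fixed point at which neither $\bar x$ nor $\bar y$ is a solution. We claim that $|\Psi|=1$, and that $\Psi=\tau/|\tau|$ if $\rho\ge3$. In either case $\tau-\Psi$ lies in the square. The clock then moves by at least $0.9$ in Euclidean distance, which is a contradiction.

If $\rho\ge3$, both registers are within $0.01$ of zero. So $\chi=\zeta=1$ and $\Psi=\tau/|\tau|$. If $\rho<3$ and either $\rho\le1$ or $\chi=0$, then $\Psi=\eta$.

We may therefore assume $1<\rho<3$ and $\Delta<0.2$. Then $x$ is within $0.2$ of $\bar x$ in quadrants $0,1,3$, and $y$ is within $0.2$ of $\bar y$ in quadrants $1,2,3$. Both anchors of the current quadrant are thus correct.

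Suppose $2\le\rho<3$, so that $\phi=1$. Then $\Psi=\eta$ unless $\tau$ is in quadrant $2$ and $\bar y=0$. In that case both anchors are zero, so $\chi=\zeta=1$ and $|\Psi|=1$.

Finally, suppose $1<\rho<2$. The registers are within $0.01$ of $(1-t)\mathbf a_q+t\,\mathbf a_{q+1}$.

- *Quadrant 0.* The register $x$ is within $0.01$ of $\bar x$, and $\operatorname{dist}(y_j,\mathbb Z)\le M\min\{t,1-t\}+0.01$. So $\chi=1$ and $\Psi=\eta\phi$.
- *Quadrant 2.* Symmetrically, $\chi=1$. Since $\zeta\in\{0,1\}$ and $|\phi_0|=1$, we get $|\Psi|=1$.
- *Quadrant 3.* We have $\|x-y\|_\infty\le0.02$, so $\bar x=\bar y$. The two anchors coincide, so $\chi=1$ and $\Psi=\eta\phi$.
- *Quadrant 1, with $t\le\frac12$.* We have $(1-t)\|\mathsf S(\bar x)-\bar y\|_\infty<0.21$, so $\mathsf S(\bar x)=\bar y$. Since $\bar x$ is not a solution, $\mathsf P(\bar y)=\bar x$. These identities exclude $\bar y=0$, because $\mathsf P(0)=0\ne\mathsf S(0)$. The anchors coincide, so $\chi=1$, $\zeta=0$, and $\Psi=\eta\phi$.
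- *Quadrant 1, with $t\ge\frac12$.* The same estimate for $x$ gives $\mathsf P(\bar y)=\bar x$. If $\bar y=0$, then $\zeta=\phi_0=1$ and $\Psi=\eta$. Otherwise $\mathsf S(\bar x)=\bar y$, since $\bar y$ is not a solution. The anchors again coincide, and $\Psi=\eta\phi$.

This proves the claim.

**Weight.** Rescale the box to $[0,1]^{2k+2}$, and apply Lemma 5.2 with $\gamma=1/(800M)$. The resulting circuit has polynomial size and depth $O(w+\log\ell)$.

Its coefficients are bounded by a constant, except in the rescalings, the extraction of Gray bits, the register update, the computation of $\Delta$, and the division by $\gamma$. Each of these operations runs in parallel over all coordinates. Together they occupy $O(1)$ layers, with coefficients $O(M)$. Therefore
$$\log\Gamma=O\big((w+\log\ell)\log\ell\big)=\tilde O(\ell/k).\qquad∎$$
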